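\documentclass[conference,letterpaper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Constrained Functional Value under General Convexity Conditions: A Short Proof along Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Han \cite{han}, which bounds the functional $I_\phi(f)=\int_{\mathbb{R}^n}\phi(f(x))dx$ in terms of the sup-norm of the density $f$ when $\psi^{-1}(f)$ is convex. The original proof combines the Brunn--Minkowski inequality with two inductions over repeated antiderivatives. We replace these by one pointwise inequality and one substitution on each ray leaving the mode. The same substitution gives the exact supremum and infimum of $I_\phi(f)$ for every continuous $\phi$. We also shorten an estimate used in distributed simulation.
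\end{abstract}

\section{Introduction}
Our starting point is an inequality of Bobkov and Madiman \cite{bobkov}: a log-concave density $f$ on $\mathbb{R}^n$ with $f_{\max}=\sup_x f(x)$ has differential entropy $h(f)$ in the range
\begin{align}\label{eq.bobkov}
0\le h(f)-\log\frac{1}{f_{\max}}\le n.
\end{align}
Han \cite[Theorem 1]{han} extended \eqref{eq.bobkov} to general functionals $\int\phi(f)$ of densities $f=\psi(g)$, with $\psi$ decreasing and $g$ convex. The purpose of this paper is to show that this theorem follows from the most basic property of a convex function of one variable, namely that its slopes increase. In more detail:
\begin{itemize}
\item We prove the theorem in full. If $v(r)$ denotes the value of $g-\min g$ at distance $r$ along a ray from the mode, then $(v(r)/r)^{n-1}v'(r)$ is non-decreasing. Comparing this quantity with its value at a single point gives the result.
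\item With the same quantity we find the best upper and lower bounds on $\int\phi(f)$ when the restriction on zeros in \cite{han} is dropped. We also give a shorter derivation of the truncation estimate that \cite{han} needs for distributed simulation.
\end{itemize}

The only earlier proof of the general theorem known to us is the one in \cite{han}. It passes to level sets and applies the Brunn--Minkowski inequality, controls the signs and zeros of $n+1$ antiderivatives by an induction, and integrates by parts $n$ times in a second induction. None of these steps is needed below. For particular functionals there are other arguments. R\'{e}nyi entropies of log-concave densities are bounded in \cite{bobkov} by a dilation about the mode, and heavier tails are treated in \cite{fradelizi} by the Brunn--Minkowski inequality and the log-concavity of normalized moments.

Our tools are classical. From \cite{han} we keep the auxiliary function $\phi\circ\psi-A\psi$, the use of Cauchy's formula, and the device of freezing a monotone factor at a sign change, which is applied there repeatedly and here once. That device also underlies Chebyshev's integral inequality, and related crossing arguments appear in \cite{berwald,karlin} and \cite[Lemma 2.1]{alonso}. Integration along rays is standard for log-concave functions \cite{ball}, and Jacobian bounds are used to compare density functionals in \cite{melbourne}. What we add is the observation that the Jacobian of the radial map $r\theta\mapsto v(r)\theta$ can serve as the only monotone factor.

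Section \ref{sec.thm} contains the theorems, examples and proofs. The proof of Han's theorem is in Section \ref{sec.proof} and depends only on the setup in Section \ref{sec.setup}. Section \ref{sec.distributed} treats the estimates for distributed simulation.

\section{Constrained Functional Value via Convexity along Rays}\label{sec.thm}
We first state Han's theorem and a complement on tightness, then illustrate both, and finally prove them.

\subsection{General Theorem}\label{sec.setup}
Let $\phi:[0,\infty)\to\mathbb{R}$ be continuous with $\phi(0)=0$, and for a probability density $f$ on $\mathbb{R}^n$ write
\begin{align*}
I_\phi(f)\triangleq\int_{\mathbb{R}^n}\phi(f(x))dx.
\end{align*}
(Absolute continuity of $\phi$ is assumed in \cite{han}, but we will not need it.) Let $\psi:(a,\infty)\to(0,\infty)$, with $a\ge-\infty$, be continuous and strictly decreasing, with $\psi(\infty)\triangleq\lim_{t\to\infty}\psi(t)=0$. The density $f$ is \emph{$\psi$-convex} if $f=\psi\circ g$ for a convex function $g:\mathbb{R}^n\to(a,\infty]$. It is called \emph{log-concave} when $\psi(t)=e^{-t}$, and \emph{$\beta$-concave} when $\psi(t)=t^{-\beta}$ on $(0,\infty)$. As in \cite{han}, $f_{\max}$ is understood to be a value of $\psi$, and
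\begin{align*}
b\triangleq\psi^{-1}(f_{\max})=\inf_x g(x).
\end{align*}

\begin{theorem}[Han \cite{han}]\label{thm.upper}
Let $f$ be a $\psi$-convex density on $\mathbb{R}^n$. Suppose that for $k=0,1,\dots,n$ there are functions $F_k,G_k:[b,\infty)\to\mathbb{R}$ that tend to zero at infinity and satisfy
\begin{align*}
(-1)^kF_k^{(k)}=\phi\circ\psi,\qquad(-1)^kG_k^{(k)}=\psi.
\end{align*}
Then $I_\phi(f)\le A$ for every real $A$ such that
\begin{enumerate}
\item[(i)] $F_n(b)-AG_n(b)\le0$;
\item[(ii)] $F_0(b)-AG_0(b)\le0$;
\item[(iii)] $F_0-AG_0$ has at most one zero in $[b,\infty)$.
\end{enumerate}
If the inequalities in (i) and (ii) are both reversed, then $I_\phi(f)\ge A$.
\end{theorem}

The existence of $I_\phi(f)$ as an extended real number is part of the conclusion. Our second result requires neither condition (iii) nor the existence of the antiderivatives. For $0<T<\infty$, define
\begin{align*}
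\Phi(T)\triangleq\frac{\int_0^Tu^{n-1}\phi(\psi(b+u))du}{\int_0^Tu^{n-1}\psi(b+u)du}.
\end{align*}

\begin{theorem}\label{thm.exact}
Let $\mathcal{F}$ be the set of $\psi$-convex densities on $\mathbb{R}^n$ with sup-norm $\psi(b)$ for which $I_\phi(f)$ exists in $[-\infty,\infty]$. Then
\begin{align*}
\sup_{f\in\mathcal{F}}I_\phi(f)=\sup_{T>0}\Phi(T),\qquad
\inf_{f\in\mathcal{F}}I_\phi(f)=\inf_{T>0}\Phi(T).
\end{align*}
\end{theorem}

As $T\to0$ we have $\Phi(T)\to F_0(b)/G_0(b)$. If both integrals in $\Phi$ converge absolutely on $[0,\infty)$, then $\Phi(T)\to F_n(b)/G_n(b)$ as $T\to\infty$. These two limits are the values used to prove tightness in \cite[Theorem 2]{han}.

\subsection{Examples}
The first two examples are taken from \cite{han} and will be used in Section \ref{sec.distributed}. In both, $\psi(t)=e^{-t}$ or $\psi(t)=t^{-\beta}$ with $\beta>n$, and we choose $A=F_n(b)/G_n(b)=\Phi(\infty)$. Then (i) holds with equality, and $A$ is a weighted mean of the ratio $q\triangleq F_0/G_0$ over $(b,\infty)$.

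\begin{example}[Differential entropy]\label{example.entropy}
For $\phi(y)=-y\log y$, the ratio $q=\log(1/\psi)$ is strictly increasing, so (ii) and (iii) hold. In the log-concave case $A=b+n$, which is the upper bound in \eqref{eq.bobkov}. In the $\beta$-concave case, $G_n(b)=b^{n-\beta}/\prod_{i=1}^n(\beta-i)$ and $F_n(b)=-\beta\,\partial_\beta G_n(b)$ with $b$ held fixed. Hence
\begin{align}\label{eq.entropy}
h(f)\le\log\frac{1}{f_{\max}}+\sum_{i=1}^n\frac{\beta}{\beta-i}.
\end{align}
\end{example}

\begin{example}[Truncated density]\label{example.truncated}
For $\phi(y)=\min\{y,t\}$ with $0<t<f_{\max}$, the ratio $q=\min\{1,t/\psi\}$ increases strictly until it reaches $1$, and then stays there. Since $q(b)<A<1$, conditions (ii) and (iii) hold, and
\begin{align}\label{eq.truncation}
\int_{\mathbb{R}^n}\min\{f,t\}\le\frac{\int_0^\infty u^{n-1}\min\{\psi(b+u),t\}du}{\int_0^\infty u^{n-1}\psi(b+u)du}.
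\end{align}
\end{example}

\begin{example}[Two zeros]
Consider log-concave densities with $f_{\max}=1$, and let $\phi(y)=-y(\log y)(n+1+\log y)$. Here $F_0(u)=u(n+1-u)e^{-u}$ and
\begin{align*}
\Phi(T)=\frac{T^{n+1}e^{-T}}{\int_0^Tu^{n-1}e^{-u}du}.
\end{align*}
For $A=0$, both (i) and (ii) hold with equality. By Theorem \ref{thm.exact}, however, the supremum of $I_\phi(f)$ is $\max_T\Phi(T)>0$. Thus (iii) cannot simply be deleted from Theorem \ref{thm.upper}.
\end{example}

\subsection{Proof of Theorem \ref{thm.upper}}\label{sec.proof}
The theorem is the following lemma, integrated over all directions.

\begin{lemma}\label{lemma.ray}
Let $H:[0,\infty)\to\mathbb{R}$ be continuous, with
\begin{gather}
H\le0\text{ on }[0,c],\qquad H\ge0\text{ on }[c,\infty),\label{eq.sign}\\
\int_0^\infty u^{n-1}H(u)du\le0,\label{eq.moment}
\end{gather}
for some $c>0$. If $v:[0,R)\to[0,\infty)$ is convex and $v(0)=0$, then
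\begin{align}\label{eq.ray}
\int_0^sH(v(r))r^{n-1}dr\le0\qquad\text{for all }0<s<R.
\end{align}
\end{lemma}

\begin{proof}
By convexity, $v(r)/r$ and the right derivative $v'(r)$ are non-decreasing, and $0\le v(r)/r\le v'(r)$. Hence $v$ is non-decreasing and Lipschitz on $[0,s]$, and
\begin{align*}
J(r)\triangleq\left(\frac{v(r)}{r}\right)^{n-1}v'(r)
\end{align*}
is non-decreasing, and positive wherever $v$ is positive. The substitution $u=v(r)$ gives
\begin{align}\label{eq.substitution}
\int_0^sJ(r)H(v(r))r^{n-1}dr=\int_0^{v(s)}u^{n-1}H(u)du.
\end{align}

If $v(s)\le c$, the integrand in \eqref{eq.ray} is non-positive and we are done. Otherwise, choose $\rho\in(0,s)$ with $v(\rho)=c$. Both $J(r)-J(\rho)$ and $H(v(r))$ are non-positive for $r\le\rho$ and non-negative for $r\ge\rho$, so
\begin{align*}
J(\rho)H(v(r))\le J(r)H(v(r)).
\end{align*}
Integrating against $r^{n-1}dr$ and using \eqref{eq.substitution}, we obtain
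\begin{align*}
J(\rho)\int_0^sH(v(r))r^{n-1}dr\le\int_0^{v(s)}u^{n-1}H(u)du\le0.
\end{align*}
The last step follows from \eqref{eq.moment}, because $H\ge0$ beyond $v(s)$. Dividing by $J(\rho)>0$ gives \eqref{eq.ray}.
\end{proof}

We now deduce Theorem \ref{thm.upper}. It suffices to prove the upper bound, since the lower bound is the upper bound for $(-\phi,-A)$.

\emph{The hypotheses of the lemma.} For $u\ge0$, put
\begin{align}\label{eq.H}
H(u)\triangleq\phi(\psi(b+u))-A\psi(b+u).
\end{align}
By Cauchy's formula for repeated integration,\footnote{In detail, let $H_k(u)=(F_k-AG_k)(b+u)$. For $k\ge1$, the function $H_k'+H_{k-1}$ has vanishing derivative of order $k-1$, so it is a polynomial. Its integral over $[u,u+1]$ tends to zero as $u\to\infty$, so it is zero. Thus $H_k(u)=\int_u^\infty H_{k-1}$. By (iii), the positive or the negative part of $H$ has compact support, and Tonelli's theorem applied to each part gives $(n-1)!\,H_n(0)=\int_0^\infty u^{n-1}H(u)du$.} condition (i) is precisely \eqref{eq.moment}. If $H\le0$ everywhere, then $\phi(f)\le Af$ pointwise and the theorem follows. Otherwise $H$ takes a positive value, and by \eqref{eq.moment} also a negative one. By (iii) it then has a single zero $c>0$, with opposite signs on the two sides, and by (ii) the negative side is the left one. This is \eqref{eq.sign}. In particular, the bounded function $\phi(f)-Af$ can be negative only on $\{f\ge\psi(b+c)\}$. This set has finite volume, so $I_\phi(f)$ exists.

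\emph{The mode.} We may assume that $g(0)=b$. To see this, replace $g$ by its lower semicontinuous hull. The hull is convex, has the same infimum, and agrees with $g$ off the boundary of the convex set $\{g<\infty\}$ \cite[Theorem 7.4]{rockafellar}, hence almost everywhere. Since $\int f=1$, the closed convex set $\{g\le t\}$ has positive and finite volume for large $t$, and is therefore compact. So $g$ attains its infimum, and we translate a minimizer to the origin.

\emph{Polar coordinates.} For a unit vector $\theta$, let $v_\theta(r)=g(r\theta)-b$ and $R_\theta=\sup\{r\ge0:v_\theta(r)<\infty\}$. Beyond $R_\theta$ both $f$ and $\phi(f)$ vanish on the ray, so
\begin{align}\label{eq.polar}
I_\phi(f)-A=\int_{S^{n-1}}\int_0^{R_\theta}H(v_\theta(r))r^{n-1}dr\,d\theta,
\end{align}
where $d\theta$ is surface measure (counting measure if $n=1$). Each $v_\theta$ is convex and non-negative with $v_\theta(0)=0$. By Lemma \ref{lemma.ray} with $s\uparrow R_\theta$, the inner integrals are non-positive. Hence $I_\phi(f)\le A$. \hfill$\square$

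\begin{remark}
Once a mode is found, convexity is used only along rays. Theorem \ref{thm.upper} therefore holds for every measurable $g$ that is convex on each ray from a fixed minimizer. In this class the concavity of $u\mapsto\mathrm{Vol}_n\{g\le b+u\}^{1/n}$, on which \cite{han} relies, can fail. For instance, let $g(x)-b$ be $|x|$ on the upper half-plane, $0$ on the lower half of the unit disc, and $\infty$ elsewhere. Then this function is $\sqrt{\pi(1+u^2)/2}$, which is strictly convex, and a dilation that normalizes the density only multiplies it by a constant.
\end{remark}

\subsection{Proof of Theorem \ref{thm.exact}}
We treat the supremum; for the infimum, replace $\phi$ by $-\phi$. Given $T>0$, let
\begin{align*}
f_T(x)=\psi(b+\lambda|x|)\,\mathbf{1}(\lambda|x|\le T),
\end{align*}
where $\lambda>0$ is chosen so that $\int f_T=1$. Then $f_T\in\mathcal{F}$, and polar coordinates give $I_\phi(f_T)=\Phi(T)$.

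It remains to show that $I_\phi(f)\le A$ for $f\in\mathcal{F}$ when $A\triangleq\sup_T\Phi(T)$ is finite. With $H$ as in \eqref{eq.H}, this choice of $A$ gives
\begin{align*}
K(T)\triangleq\int_0^Tu^{n-1}H(u)du\le0\qquad\text{for all }T\ge0,
\end{align*}
and in particular $H(0)\le0$. Since $I_\phi(f)$ exists, \eqref{eq.polar} still holds after the mode is moved to the origin. It is thus enough to prove \eqref{eq.ray} for $v=v_\theta$.

Let $r_0$ be the largest zero of $v$ in $[0,s]$. The interval $[0,r_0]$ contributes $H(0)r_0^n/n\le0$. On $(r_0,s)$ the function $J$ is positive and non-decreasing, so we may argue as in the second mean value theorem for integrals. For each $t>0$, the set $\{r\in(r_0,s):tJ(r)<1\}$ is an interval with endpoints $r_0$ and $s_t$, where $s_t=r_0$ if it is empty. Insert the identity $1=\int_0^\infty J(r)\mathbf{1}(tJ(r)<1)dt$ and use Fubini's theorem, which applies because $H\circ v$ is bounded on $[0,s]$. By \eqref{eq.substitution} and $v(r_0)=0$,
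\begin{align*}
\int_{r_0}^sH(v(r))r^{n-1}dr
&=\int_0^\infty\!\!\int_{r_0}^{s_t}J(r)H(v(r))r^{n-1}dr\,dt\\
&=\int_0^\infty K(v(s_t))dt\le0.
\end{align*}
This proves \eqref{eq.ray}, and with it the theorem. \hfill$\square$

\section{Application in Distributed Simulation}\label{sec.distributed}

\subsection{Background}
The exact common information of a distribution on $\mathbb{R}^n$ is the least entropy of a discrete random variable given which the $n$ coordinates are independent. Li and El Gamal \cite{li} showed that for log-concave densities it exceeds the dual total correlation by at most $O(n^2)$, and Han \cite[Theorem 3]{han} extended this to $\beta$-concave densities with $\beta\ge2n$.

Theorem \ref{thm.upper} enters Han's argument through an entropy bound and a bound on a truncation level. The latter \cite[Lemma 4]{han} is obtained from binomial identities and Hoeffding's inequality, with the constant $6n$. We derive both bounds directly. The rest of that argument rests on \cite{li} and is not reproved here.

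\subsection{Main Results}
\begin{corollary}\label{cor}
Let $f$ be a bounded $\beta$-concave density on $\mathbb{R}^n$ with $\beta\ge2n$. Then $h(f)\le\log(1/f_{\max})+2n$, and for $0<t<f_{\max}$,
\begin{align}\label{eq.sqrt}
\int_{\mathbb{R}^n}\min\{f(x),t\}dx\le\binom{2n}{n}\sqrt{\frac{t}{f_{\max}}}.
\end{align}
In particular, if the left side of \eqref{eq.sqrt} equals $1/(n+1)$, then $\log(f_{\max}/t)\le5n$.
\end{corollary}

\begin{proof}
Each term of the sum in \eqref{eq.entropy} is at most $2$, which gives the first claim. For the second, $g^{\beta/(2n)}$ is convex, so we may take $\beta=2n$. Put $\tau=t/f_{\max}$. Rescaling $u$ by $b$ in \eqref{eq.truncation}, and using $1+u\ge u$ in the numerator, bounds the left side of \eqref{eq.sqrt} by
\begin{align*}
\frac{\int_0^\infty u^{n-1}\min\{u^{-2n},\tau\}du}{\int_0^\infty u^{n-1}(1+u)^{-2n}du}
&=\frac{2\sqrt{\tau}}{n}\cdot\frac{(2n-1)!}{((n-1)!)^2}\\
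&=\binom{2n}{n}\sqrt{\tau}.
\end{align*}
Finally, $(n+1)\binom{2n}{n}\le8^n$, so under the last assumption $1/\tau\le64^n<e^{5n}$.
\end{proof}

\end{document}
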